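\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact slip statistics of an inertial plate in a Brownian force landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Brownian-force model of granular stick-slip for a plate of arbitrary inertia, with a friction that increases or decreases linearly with velocity. The full law of a slip is given by a boundary value problem for one ordinary differential equation. For quasi-static loading this yields the distributions of velocities, sizes and durations at all scales, and the average pulse shape. The velocity distribution keeps its overdamped form for every inertia, the size exponent crosses over from $3/2$ to $5/4$, and strong weakening concentrates the long slips in a peak.
\end{abstract}

\maketitle

A slowly sheared granular layer yields through slips whose sizes and durations spread over several decades. Similar signals come from ferromagnets, cracks and faults, and go under the name of crackling noise~\cite{SET}. Few of their descriptions can be solved in full. The main exception is the ABBM model of an overdamped domain wall in a Brownian force landscape~\cite{ABBM,COL,DOB}. Baldassarri {\em et al.}~\cite{BAL06} showed that such a landscape also accounts for the stick-slip of a plate on glass beads, provided that inertia and the rate dependence of friction are retained. They obtained the distributions by numerical integration, and explained a peak at long durations by a deterministic argument.

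Inertia has since proved hard to treat. Le Doussal, Petkovi\'c and Wiese~\cite{LPW} derived a second-order instanton equation, from which they obtained perturbative results, large deviations at fast driving, and a solution at one special mass. That equation, however, does not describe the arrest of a slip. Without damping, the kinetic energy is an integrated Brownian motion in the position. This suggests a size exponent $5/4$~\cite{SCH,LPW} and connects sizes with classical first-passage results~\cite{MCK,BUR,BER}, but it does not give the durations, and viscous damping destroys the mapping. Recent work on pulse shapes~\cite{BAL19} has turned to other extensions of the ABBM model, regarding the inertial one as analytically difficult~\cite{BAL26}. In this letter we solve the inertial problem with arrest, for any linear damping. To our knowledge the slip distributions were not known in the presence of both effects, nor the duration law even without damping.

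We consider a plate of moment of inertia $I$, attached by a spring of stiffness $k$ to a motor at angle $X$. During a slip
\begin{equation}
I\ddot\theta=k(X-\theta)-F_0-\gamma\dot\theta-F_f(\theta),
\label{eq:model}
\end{equation}
where $F_f$ is a Brownian motion with variance $D$ per unit angle. The coefficient $\gamma$ may have either sign, as in the two linear ends of the friction law of Ref.~\cite{BAL06}. A slip ends when $v=\dot\theta$ first vanishes, and static friction then holds the plate. We measure time, angle and torque in units of $\sqrt{I/k}$, $D/2k^2$ and $D/2k$. The only remaining parameter is
\[
\beta=\gamma/\sqrt{kI}.
\]
Let $f$ be the excess of the spring torque over $F_0+F_f$, let $E=v^2/2$, and count $\theta$ from the start of the slip. Then
\begin{equation}
\frac{dE}{d\theta}=f-\beta v,\qquad f=f_0+B(\theta),
\label{eq:energy}
\end{equation}
where $B$ is a Brownian motion with mean $-\theta$ and variance $2\theta$. As a function of time, $\dot v=f-\beta v$ and $\dot f=-v+\sqrt{2v}\,\eta(t)$, with $\eta$ a white noise in the It\^o sense. A slip has duration $T$ and size $S$, and leaves a torque deficit $u=-f(T)$.

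The system is loaded, while the plate is at rest, by independent exponentially distributed steps of mean $1/\nu$. Since the exponential law has no memory, every slip starts with $v=0$ and a kick $f_0$ of density $\nu e^{-\nu f_0}$. The landscape ahead is independent of the past, so successive slips are independent. The quasi-static limit is $\nu\to\infty$.

Our main result holds for every $\nu>0$ and every real $\beta$. To probe the whole velocity profile, fix a smooth function $g\ge0$ and set $y(t)=\int_0^t g(r)v(r)\,dr$. For $\mu,s\ge0$, let $w(r)$ be the nonnegative solution on $[0,t]$ of
\begin{equation}
\begin{gathered}
w''-\beta w'+w=w^2-s\,g(r),\\
w(0)=\nu,\qquad w(t)=\mu,
\end{gathered}
\label{eq:bvp}
\end{equation}
and define
\[
\Psi=w'(t),\qquad A=-\partial_\nu\Psi .
\]
Then, for $v>0$,
\begin{align}
\langle e^{\mu f(t)-sy(t)}\,\delta(v(t)-v);\,T>t\rangle&=\nu A\,e^{v\Psi},
\label{eq:run}\\
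\langle e^{-\mu u-sy(T)}\,\delta(T-t)\rangle&=-\nu\,\partial_\mu A ,
\label{eq:stop}
\end{align}
where the semicolon restricts the average to an event. In particular, {\em among slips of a given age the velocity is exactly exponentially distributed}. Inverting the Laplace transform in $\nu$ gives the response to a kick of fixed strength.

The differential equation in (\ref{eq:bvp}) is of the instanton type of Ref.~\cite{LPW}. What accounts for arrest is the two-point boundary condition together with the prefactor $A$. The same equation governs the exit measures of super-Brownian motion~\cite{DYN,KYP}, which suggested the positivity argument below, and related second-order diffusions occur for its local times~\cite{CHA,LEG}. Our proof does not use these results. We show that the right-hand sides of Eqs.~(\ref{eq:run}) and (\ref{eq:stop}) define positive measures, that these solve the Fokker-Planck equation, and that this identifies them with the law of a slip.

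We begin with the boundary value problem. Put ${\cal L}=-d^2/dr^2+\beta\,d/dr$. Choose $s_0\ge s$ and $M\ge\max(1,\mu,\nu)$ with $M^2-M\ge s_0\max g$. For $z=M-w$, Eq.~(\ref{eq:bvp}) becomes
\[
({\cal L}+2M-1)z=z^2+(M^2-M-s_0g)+(s_0-s)g,
\]
with boundary values $M-\nu$ and $M-\mu$. Iterate this equation from $z=0$, using the previous iterate in $z^2$. By the maximum principle~\cite{PRO}, the iterates increase and stay below the supersolution $M$, so they converge to a solution. Each iterate is a polynomial in $M-\mu$, $M-\nu$ and $s_0-s$, with nonnegative coefficients that increase along the iteration. The limit is therefore a power series with nonnegative coefficients.

The strong maximum principle shows that any nonnegative solution is positive inside the interval, and that $\Psi<0$ when $\mu=0$. If $w_1$ and $w_2$ are two such solutions, the operator ${\cal L}+w_1+w_2-1$ annihilates $w_1-w_2$ and maps $w_1$ to $w_1w_2+sg>0$. An operator with a positive strict supersolution has no Dirichlet zero mode, so $w_1=w_2$. The same argument applies to the linearized equation. Hence $w$ depends smoothly on $(\mu,\nu,s,t)$, including at $\mu=0$ and $s=0$. Since $M$ and $s_0$ can be taken arbitrarily large, every derivative of $w(r)$ of order $n\ge1$ in $(\mu,\nu,s)$ has the sign $(-1)^{n-1}$.

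It follows that $\partial_\nu w(r)$ and $e^{-bw(r)}$, for $b>0$, are completely monotone in $(\mu,s)$. By Bernstein's theorem they are Laplace transforms of positive measures~\cite{FEL}. Now
\[
A=\lim_{\delta\to0}\frac{\partial_\nu w(t-\delta)}{\delta},\qquad
e^{v\Psi}=\lim_{\delta\to0}e^{v[\mu-w(t-\delta)]/\delta}.
\]
The continuity theorem for Laplace transforms then gives finite positive measures $\alpha_t$ and $\kappa_{t,v}$ on pairs $(f,y)$ such that
\[
A=\int e^{\mu f-sy}\,d\alpha_t,\qquad
e^{v\Psi}=\int e^{\mu f-sy}\,d\kappa_{t,v}.
\]
The measure $\alpha_t$ is carried by $f\le0$. This will ensure that probability leaves through the boundary $v=0$ and never enters through it.

We next verify the Fokker-Planck equation. Moving the endpoint $(t,\mu)$ along a solution of Eq.~(\ref{eq:bvp}) leaves that solution unchanged. This gives a forced Burgers equation and, on differentiating in $\nu$, a continuity equation:
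\begin{align}
\partial_t\Psi+\Psi\,\partial_\mu\Psi&=\beta\Psi+\mu^2-\mu-sg(t),
\label{eq:burgers}\\
\partial_tA+\partial_\mu(A\Psi)&=\beta A .
\label{eq:cont}
\end{align}
Define a measure $m_t$ on triples $(v,f,y)$ by placing $\nu\,(\alpha_t*\kappa_{t,v})\,dv$ on $v>0$, and $\nu\int_0^t|f|\alpha_r\,dr$ on $v=0$. For $\lambda\le0$ and small $\mu$, the integral of $e^{\lambda v+\mu f-sy}$ against $m_t$ is
\[
\nu\Big[G-\int_0^t\partial_\mu A\,dr\Big],\qquad G=-\frac{A}{\Psi+\lambda}.
\]
We have
\begin{equation}
\partial_tG-\partial_\mu A=\lambda\,\partial_\mu G+(\mu^2-\mu-sg-\beta\lambda)\,\partial_\lambda G .
\label{eq:fp}
\end{equation}
Indeed, as functions of $\lambda$, the two sides have equal double poles by Eq.~(\ref{eq:burgers}), equal simple poles by Eq.~(\ref{eq:cont}), and the same constant term $-\partial_\mu A$. Equation~(\ref{eq:fp}) is the transformed Fokker-Planck equation for the generator
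\[
(f-\beta v)\partial_v+v(\partial_f^2-\partial_f+g\,\partial_y),
\]
set to zero on the half-line $v=0$, $f\le0$.

Rescaling $r$ by $t$ shows that $t\Psi$ is smooth down to $t=0$, where it equals $\mu-\nu$. Thus $\nu G\to\nu/(\nu-\mu)$, which is the transform of the initial kick. For the same reason $\partial_\mu A$ and the moving part's first moments of $v$ and $|f|$ are bounded on bounded time intervals. Setting $\lambda=\mu=s=0$ in Eq.~(\ref{eq:fp}) shows that $m_t$ has total mass one.

The generator is degenerate, so we must still identify $m_t$ with the law of a slip. We use the superposition principle (Theorem~2.5 of Ref.~\cite{TRE}). It states that a weakly continuous family of probability measures that solves a Fokker-Planck equation, with Borel coefficients integrable against it, gives the one-time laws of a continuous solution of the associated martingale problem. For such a solution, $f+\theta$ is a martingale with quadratic variation $2\theta$, where $\theta=\int v\,dt$. It is therefore a Brownian motion in $\theta$, independent of $f_0$, and Eq.~(\ref{eq:energy}) holds until $v$ returns to zero. If at that moment $f<0$, the process cannot leave, because $\dot v\le|\beta|v$ as long as $f<0$. It remains to show that Eq.~(\ref{eq:energy}) determines the slip, and that slips ending with $f=0$ have probability zero.

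Compare two slips in the same landscape, with kicks $f_1\le f_2$. Their energy difference $\Delta=E_2-E_1$ obeys
\begin{equation}
\frac{d\Delta}{d\theta}=f_2-f_1-\frac{2\beta\Delta}{v_1+v_2}.
\label{eq:diff}
\end{equation}
The last coefficient is integrable, since $\int d\theta/v_1$ is the elapsed time. Equal kicks therefore give equal slips. For $f_1<f_2$ we get $S_1<S_2$ and
\begin{equation}
\Delta(S_1)\ge(f_2-f_1)\,S_1\,e^{-2|\beta|T_1}.
\label{eq:gap}
\end{equation}
Now fix $n$ and consider the kicks for which $u=0$, $T\le n$ and $1/n\le S\le n$. Suppose that two of them have sizes in the same interval of length $\delta$. On $[S_1,S_2]$ the second slip has $|f|\le\epsilon(\delta)$, where $\epsilon$ is the modulus of continuity of $B$ on $[0,n]$. Its maximal energy $\bar E$ there satisfies $\bar E\le\delta\epsilon+|\beta|\delta\sqrt{2\bar E}$, so $\bar E\le2\delta(\epsilon+\beta^2\delta)$. As $\Delta(S_1)\le\bar E$, Eq.~(\ref{eq:gap}) gives $f_2-f_1=o(\delta)$ uniformly. Summing over $n/\delta$ intervals shows that these kicks form a set of zero length. Since $f_0$ has a density, they do not occur. Thus $m_t$ is the law of the stopped slip, and its moving and resting parts give Eqs.~(\ref{eq:run}) and (\ref{eq:stop}).

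We now take the quasi-static limit. Set $g=1$ and $\mu=0$, and use the reversed time $x=t-r$. Equation~(\ref{eq:bvp}) becomes
\begin{equation}
w''+\beta w'+w=w^2-s,\quad w(0)=0,\quad w'(0)=\Lambda,
\label{eq:shoot}
\end{equation}
with $\Lambda=-\Psi$. This describes a fictitious particle launched at speed $\Lambda$ toward a barrier at
\[
w_+=(1+\sqrt{1+4s})/2 .
\]
Turning points below the barrier are maxima of $w$, and those above it are minima. A particle that crosses the barrier without first returning to the origin therefore moves monotonically, with a speed $P(w;\Lambda)$ that increases with $\Lambda$. The launch speeds for which this happens form a half-line $\Lambda>\Lambda_*(s)$.

At large $w$, the ratio $q=P/w^{3/2}$ obeys $w\,dq^2/dw=2-3q^2+o(1)(1+q)$. Hence $P\simeq(2w^3/3)^{1/2}$. Trajectories do not cross in the phase plane, so comparison with one released from rest at $w_++1$ makes this asymptotic form a lower bound uniformly in $\Lambda$. The particle thus escapes to infinity in the finite time
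\begin{equation}
t=\int_0^\infty\frac{dw}{P(w;\Lambda)} .
\label{eq:escape}
\end{equation}
We denote by $\Lambda(t)$ the inverse of this decreasing function at $s=0$, and put $\Lambda_0=\Lambda_*(0)$.

At finite $\nu>w_+$, the launch speed $\Lambda_\nu(t)$ is fixed by Eq.~(\ref{eq:escape}) with upper limit $\nu$. It follows that $A=-\partial_t\Lambda_\nu/P(\nu;\Lambda_\nu)$, and Eq.~(\ref{eq:run}) reads
\begin{multline}
\sqrt{2\nu/3}\;\langle e^{-s\theta(t)}\delta(v(t)-v);\,T>t\rangle\,dt\\
=R\,e^{-v\Lambda_\nu}\,|d\Lambda_\nu| ,
\label{eq:master}
\end{multline}
where $R=(2\nu^3/3)^{1/2}/P$ tends boundedly to one as $\nu\to\infty$. As $t$ runs over $(0,\infty)$, $\Lambda_\nu$ runs over $(\Lambda_*,\infty)$. All the distributions now follow by dominated convergence.

Multiplying Eq.~(\ref{eq:master}) by $v$ and integrating at $s=0$ gives $\sqrt{2\nu/3}\,\langle S\rangle\to1/\Lambda_0$. For $\beta\ge0$, the energy barrier makes $\Lambda_0$ positive. For $-2<\beta<0$, slow launches follow the linear oscillation back to the origin, and again $\Lambda_0>0$. For $\beta\le-2$, $w$ lies above a linear solution that grows without bound, so $\Lambda_0=0$ and the mean slip diverges. We therefore take $\beta>-2$, and divide by $\langle S\rangle$ to count events per unit rotation.

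Integrating Eq.~(\ref{eq:master}) over time shows that the time spent at velocity $v$ has density
\begin{equation}
{\cal P}(v)=\Lambda_0\,\frac{e^{-\Lambda_0v}}{v}.
\label{eq:vel}
\end{equation}
{\em This is the quasi-static ABBM form, for every inertia.} The parameters enter only through the cutoff. Next, let $N_S$ be the number of slips larger than $S$. Weighting with $v=d\theta/dt$ gives
\begin{equation}
\int_0^\infty e^{-sS}N_S\,dS=\frac{\Lambda_*(0)}{\Lambda_*(s)} .
\label{eq:size}
\end{equation}
Finally, let $N_T$ be the number of slips longer than $T$. Integrating over all $v$ and over $t_1<t<t_2$ gives $\int_{t_1}^{t_2} N_T\,dT=\Lambda_0\ln[\Lambda(t_1)/\Lambda(t_2)]$. Since $N_T$ is monotone, $\ln\Lambda$ is convex, and at points of continuity
\begin{equation}
N_T=-\Lambda_0\,\frac{d\ln\Lambda(T)}{dT}.
\label{eq:dur}
\end{equation}

Two cases are explicit. For $\beta=0$, conservation of energy gives
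\begin{gather*}
\Lambda_*(s)=w_+\sqrt{4w_+/3-1}\equiv\Lambda_*^{(0)}(s),\\
T=\int_0^\infty\frac{dw}{\sqrt{\Lambda^2-w^2+2w^3/3}} .
\end{gather*}
The second case is $\beta=5/\sqrt6$, the special mass of Ref.~\cite{LPW}, at which the equation is known to be integrable~\cite{ABL}. Let $W$ be the positive solution of $W''=W^2$ on $(0,1)$ with $W(0)=\infty$ and $W(1)=0$. One quadrature gives $c\equiv-W'(1)={\rm B}(1/3,1/6)^3/18\approx33.08$, where ${\rm B}$ is Euler's beta function. With $z=e^{-x/\sqrt6}$ and $z_T=e^{-T/\sqrt6}$, Eq.~(\ref{eq:shoot}) at $s=0$ is solved by
\[
w=\frac{z^2}{6(1-z_T)^2}\,W\Big(\frac{z-z_T}{1-z_T}\Big).
\]
Hence $\Lambda(T)=\Lambda_0(1-z_T)^{-3}$ with $\Lambda_0=c/6^{3/2}$, and
\begin{equation}
N_T=\frac{\sqrt{3/2}\;\Lambda_0}{e^{T/\sqrt6}-1}.
\label{eq:magic}
\end{equation}

For general $\beta$, the behavior at small scales follows by rescaling Eq.~(\ref{eq:shoot}). When $\Lambda$ or $s$ is large, the terms linear in $w$ become a vanishing perturbation. Escape and return are both stable under this perturbation, so $\Lambda(T)\simeq c/T^3$ and $\Lambda_*(s)\simeq2s^{3/4}/\sqrt3$. The Tauberian and monotone density theorems~\cite{FEL} then give
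\begin{equation}
N_T\simeq\frac{3\Lambda_0}{T},\qquad
N_S\simeq\frac{\sqrt3\,\Lambda_0}{2\,\Gamma(3/4)}\,S^{-1/4}.
\label{eq:small}
\end{equation}
The size exponent $5/4$ therefore survives any finite damping. The duration exponent is $2$, as without inertia, but its amplitude relative to $\Lambda_0$ is exactly three times larger (see Table~\ref{tab}).

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & overdamped & with inertia\\
\hline
${\cal P}(v)$ & $\beta e^{-\beta v}/v$ & $\Lambda_0e^{-\Lambda_0v}/v$\\
transform of $N_S$ & $1/w_+$ & $\Lambda_0/\Lambda_*(s)$\\
$N_S$, small $S$ & $\propto S^{-1/2}$ & $\propto S^{-1/4}$\\
$N_T$, small $T$ & $\beta/T$ & $3\Lambda_0/T$\\
onset of a pulse & linear & cubic\\
\hline
\end{tabular}
\caption{The known quasi-static ABBM laws~\cite{COL,DOB} and their inertial counterparts, in the units of the text. For large $\beta$, $\Lambda_0\simeq\beta$.}
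\label{tab}
\end{center}
\end{table}

The size exponent also holds for the logarithmic friction law of Ref.~\cite{BAL06}, whose velocity-dependent part lies between $-\gamma v$ and $\gamma v$. Subtracting energies as in Eq.~(\ref{eq:diff}) shows that, in a given landscape, its slip size lies between those of the two linear laws. By Eq.~(\ref{eq:master}) at $s>0$, the limit of $\sqrt{2\nu/3}$ times the probability of exceeding $S$ behaves at small $S$ as $\sqrt3\,S^{-1/4}/[2\Gamma(3/4)]$ for every real $\beta$. The two bounds therefore coincide asymptotically.

The crossover to overdamped motion can be bounded at all scales. Integrating Eq.~(\ref{eq:shoot}) up to the barrier gives
\[
\Lambda=P(w_+)+\beta w_++\int_0^{w_+}\frac{w+s-w^2}{P}\,dw .
\]
For $\beta\ge0$, $P$ is at least the speed of the undamped threshold trajectory, for which the integral equals $\Lambda_*^{(0)}$. Letting $P(w_+)\to0$, we obtain
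\begin{equation}
\max(\beta w_+,\Lambda_*^{(0)})\le\Lambda_*(s)\le\beta w_++\Lambda_*^{(0)}.
\label{eq:bounds}
\end{equation}
As $\beta\to\infty$, Eq.~(\ref{eq:size}) tends to the ABBM result $1/w_+$. The exponent $3/2$ holds in the window $\beta^{-4}\ll S\ll1$, and inertia takes over below the angle $DI^2/2\gamma^4$.

Weakening produces a peak in the durations. Let $\beta=-2\sqrt{1-\omega^2}$, and consider $\omega\to0$. The linear part of Eq.~(\ref{eq:shoot}) has the response function $K(x)=e^{|\beta|x/2}\sin(\omega x)/\omega$, which is positive for $x<\pi/\omega$. On this interval $w\ge\Lambda K$. Once $w$ reaches $2$, it escapes within a time $t_0$ independent of $\omega$. Hence $\Lambda(x+t_0)\le2/K(x)$.

Conversely, while $0\le w\le h\equiv\omega^3$, we have $w^2\le hw$. Then $w\le\Lambda\tilde K$ for $x\le\pi/\tilde\omega$, where $\tilde K$ is $K$ with the frequency replaced by $\tilde\omega=\sqrt{\omega^2-h}$. To escape by time $T$, the particle must reach $h$ before both $T$ and $\pi/\tilde\omega$. This requires
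\[
\Lambda(T)\ge h\tilde\omega\exp[-|\beta|\min(T,\pi/\tilde\omega)/2].
\]
Together with the monotonicity of $\Lambda$, the two bounds give $\omega\ln\Lambda(\tau/\omega)\to-\min(\tau,\pi)$. Convexity allows us to differentiate the limit, so
\begin{equation}
\frac{N_{T=\tau/\omega}}{\Lambda_0}\to
\begin{cases}1,&0<\tau<\pi,\\0,&\tau>\pi.\end{cases}
\label{eq:peak}
\end{equation}
Almost every slip that lasts a fixed fraction of $\pi/\omega$ thus ends at $\pi/\omega$, up to a vanishing relative error. In physical units this time is $T_p=\pi(k/I-\gamma^2/4I^2)^{-1/2}$. For linear weakening near threshold, this establishes the mechanism proposed in Ref.~\cite{BAL06}, including the scaling $T_p\propto\sqrt{I/k}$ at fixed $\beta$. The estimate parallels that for traveling fronts with a cutoff~\cite{BRU}.

Equation~(\ref{eq:stop}) also gives the average pulse shape. Green's identity for the linearized form of Eq.~(\ref{eq:bvp}) yields $\partial_s\Psi=-\int_0^t e^{\beta(t-r)}g\,\partial_\mu w\,dr$. As $g$ is arbitrary, the mean velocity at time $r$ in slips of duration $T$ is
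\begin{equation}
\langle v(r)\rangle_T=e^{\beta(T-r)}\,
\frac{\partial_\nu\partial_\mu^2w(r)}{\partial_\nu\partial_\mu w'(T)}\bigg|_{\mu=s=0}.
\label{eq:shape}
\end{equation}
For slips short compared with $1$ and $1/|\beta|$, the linear terms drop out of Eq.~(\ref{eq:bvp}). As $\nu\to\infty$, the solution becomes $w=\xi^2W(\xi\rho)/T^2$, with $\rho=r/T$ and $\xi^2W(\xi)=\mu T^2$. Changing $\nu$ then only shifts the pole, so $\partial_\nu$ acts as a multiple of $\partial_T$ at fixed $T-r$. Differentiating at $\xi=1$ gives $\partial_\mu w'(T)=3/T$ and $\partial_\mu^2w=-T^2H/c^2$, where $H(\rho)=W(6-\rho^2W)$. Therefore
\begin{equation}
\langle v(r)\rangle_T=\frac{T^3}{3c^2}\,[\,2H(\rho)+(1-\rho)H'(\rho)\,].
\label{eq:shape0}
\end{equation}
The pulse starts as $r^3/21$ and ends linearly, as $2T^2(T-r)/c$. The short slips measured in Ref.~\cite{BAL19} are instead nearly symmetric, so an ingredient omitted here must matter for them.

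Our solution has definite limits. It assumes an unconfined Brownian landscape and a motor at rest during each slip, and, apart from the small-size law, it requires linear friction. We have taken the quasi-static limit through small steps, and have not proved that continuous driving has the same limit. The dependence on a finite driving rate and on the correlation length of the friction, both present in Ref.~\cite{BAL06}, remains open. Within these limits, the Brownian-force scheme is as solvable with inertia as without it. The exponential velocity law at fixed age involves no adjustable shape, and offers a direct test for granular plates and other massive systems that crackle.

\end{document}
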